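\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of the nearly linear behavior of the periodic defocusing NLS equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Kappeler, Schaad and Topalov showed that a solution of the defocusing NLS equation on the circle in $H^N$, $N\in\Z_{\ge1}$, differs from a nearly linear flow by a curve that stays bounded in $H^{N+1}$ for all times. We give a short proof, valid for all real Sobolev exponents $s\ge1$. Because the flows of the actions are $2\pi$-periodic, it suffices to apply Duhamel's formula on a time interval of length one. No asymptotic estimate of the Birkhoff map is needed.
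\end{abstract}

\section{Introduction}

We study the defocusing non-linear Schr\"odinger (dNLS) equation on $\mathbb{T}=\R/\Z$,
\begin{equation}\label{nls}
i\partial_t u=-\partial_x^2u+2|u|^2u,\qquad u|_{t=0}=u_0 .
\end{equation}
Put $e_n:=e^{2\pi inx}$ and $\jb{n}:=\max(1,|n|)$, and let $H^s$ be the space of functions $u=\sum_{n\in\Z}\hat u(n)e_n$ for which
\[
\|u\|_s^2:=\sum_{n\in\Z}\jb{n}^{2s}|\hat u(n)|^2<\infty .
\]
We write $\mathfrak h^s$ for the corresponding space of sequences. Bourgain \cite{Bo} proved that \eqref{nls} defines a global flow on $H^s$ for every $s\ge0$. Periodic solutions do not scatter, but up to a smoother error each of their Fourier coefficients rotates at a constant speed.

The speeds come from the Hamiltonian structure. Equation \eqref{nls} is $\partial_tu=-i\partial_{\bar u}\mathcal H$, with Hamiltonian and Poisson bracket
\[
\mathcal H=\int_0^1\big(|\partial_xu|^2+|u|^4\big)\,dx,\qquad
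\{F,G\}=-i\int_0^1\big(\partial_uF\,\partial_{\bar u}G-\partial_{\bar u}F\,\partial_uG\big)\,dx .
\]
Gr\'ebert and Kappeler \cite{GK} constructed global canonical coordinates $\Phi(u)=(z_n)_{n\in\Z}$, the \emph{Birkhoff coordinates}, in which $\mathcal H$ depends only on the \emph{actions} $I_n=|z_n|^2$. We number them so that $I_n$ has quadratic part $|\hat u(n)|^2$ at $u=0$. The \emph{dNLS frequencies} are $\omega_n:=\partial\mathcal H/\partial I_n$, and the nearly linear flow is
\begin{equation}\label{v}
v(t):=\sum_{n\in\Z}\hat u_0(n)\,e^{-i\omega_n(u_0)t}\,e_n .
\end{equation}
For integer $s$, the following is the main theorem of Kappeler, Schaad and Topalov \cite[Theorem 1.1]{KST3}.

\begin{theorem}\label{main}
Let $s\ge1$ be real and $\|u_0\|_s\le R$. Then $t\mapsto u(t)-v(t)$ is a continuous map from $\R$ to $H^{s+1}$, and
\[
\sup_{t\in\R}\|u(t)-v(t)\|_{s+1}\le C
\]
with a constant $C$ that depends only on $s$ and $R$.
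\end{theorem}

\begin{remark}\label{labels}
Our index $n$ is the index $-n$ of \cite{GK} and of \cite[Section 2]{KST3}. In \eqref{v}, as in the proof in \cite{KST3}, each Fourier mode carries the frequency of the Birkhoff coordinate of which it is, up to sign, the linear part.
\end{remark}

Since $\|v(t)\|_s=\|u_0\|_s$, we also recover the bound of \cite{KST3} on fractional Sobolev norms.

\begin{corollary}\label{cor}
If $s\ge1$ and $\|u_0\|_s\le R$, then $\sup_{t\in\R}\|u(t)\|_s$ is bounded in terms of $s$ and $R$.
\end{corollary}

\medskip

\noindent{\em Outline of the proof:} Fix $t$ and choose $\alpha_n\in[-\pi,\pi]$ with $\alpha_n\equiv\omega_n(u_0)t$ modulo $2\pi$. Then $u(t)$ is the image of $u_0$ under the \emph{time-one} flow of the Hamiltonian $\sum\alpha_nI_n$, and $v(t)$ is its image under the time-one flow of $\sum\alpha_n|\hat u(n)|^2$. The size of $t$ no longer matters, and it is enough to show that the two vector fields differ by a term bounded in $H^{s+1}$. Section 2 proves this from three identities for the monodromy matrix. Section 3 carries out the reduction.

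\medskip

\noindent{\em Related work:} In \cite{KST3}, the theorem is deduced from the result of \cite{KST2} that $\Phi$ and $\Phi^{-1}$ are one-smoothing perturbations of the Fourier transform and its inverse. That result rests on a new formula for $z_n$, on estimates for the Abelian integrals and infinite products in this formula, on the sharp asymptotics of periodic and Dirichlet spectral data from \cite{KST1}, and on Molnar's bounds for $\Phi^{-1}$ \cite{Mo}. Maspero \cite{Ma} gave another proof of the one-smoothing property near $u=0$. The KdV counterparts are in \cite{KP} and \cite{KST0}. For related results that do not use integrability see \cite{EZ}, \cite{ET}.

Our proof uses none of these results, and no estimate of the frequencies. From the theory of the dNLS equation it takes only the qualitative Theorem \ref{GK}, which is the construction that defines $\omega_n$. We do not reprove the analytic dependence on $u_0$ or the frequency asymptotics, which are separate results of \cite{KST3}.

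The tools have earlier sources. The periodicity of the action flows belongs to the Liouville--Arnold theory, and formula \eqref{action} goes back to \cite{FM} and \cite{MV}. The identities \eqref{system} are classical, cf.\ \cite{FT}. Up to normalization they are the identities for the diagonal Green's function used on the line by Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV}, from whom we borrow the idea of basing Sobolev estimates on them.

\section{Preliminaries}

Here we recall the definition of the actions and estimate their gradients. For $u\in H^0$ and $\lambda\in\mathbb C$, the Zakharov--Shabat system is
\[
f'=Af,\qquad A=-i\lambda\sigma+Q,\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
Q=\begin{pmatrix}0&iu\\-i\bar u&0\end{pmatrix},
\]
where a prime denotes $\partial_x$. Its monodromy matrix $M(x)=M(x,\lambda,u)$ is defined by $f(x+1)=M(x)f(x)$ for all solutions $f$. It is $1$-periodic in $x$ and satisfies
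\begin{equation}\label{M}
M'=AM-MA,\qquad \det M=1 .
\end{equation}
In particular $\Delta:=\operatorname{tr}M$ is independent of $x$. The following facts are proved in \cite{GK} (see the Overview, Sections 12 and 13, and Theorem 20.2) and summarized in \cite[Sections 1 and 2]{Mo}. We state them with the numbering of Remark \ref{labels}.

\begin{theorem}[\cite{GK}]\label{GK}\mbox{}
\begin{itemize}
\item[(B1)] The zeros of $\Delta^2-4$ are the endpoints of disjoint, possibly degenerate, compact intervals $G_n(u)\subset\R$, $n\in\Z$. The endpoints are continuous in $u\in H^0$, and $G_n(0)=\{-n\pi\}$. On the open set of pairs $(\lambda,u)$ with $\lambda\notin\bigcup_nG_n(u)$ there is an analytic branch $\kappa$ of $\sqrt{\Delta^2-4}$ with $\kappa(\lambda,0)=-2i\sin\lambda$.
\item[(B2)] There is a real analytic diffeomorphism $\Phi:H^0\to\mathfrak h^0$, $u\mapsto(z_n)$, with $\{z_n,\bar z_m\}=-i\delta_{nm}$, $\{z_n,z_m\}=0$ and
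\begin{equation}\label{action}
I_n:=|z_n|^2=\frac1\pi\oint_{\Gamma_n}\frac{\lambda\,\partial_\lambda\Delta}{\kappa}\,d\lambda .
\end{equation}
Here $\Gamma_n$ is any counterclockwise contour with $G_n$ inside and all other $G_m$ outside.
\item[(B3)] One has $\Phi(H^1)=\mathfrak h^1$, and on this space $\mathcal H\circ\Phi^{-1}$ is a real analytic function of the actions. For $u_0\in H^1$, the solution of \eqref{nls} is given by $z_n(u(t))=e^{-i\omega_n(u_0)t}z_n(u_0)$.
\end{itemize}
\end{theorem}

Let $D:=\frac1{2i}\partial_x$, so that $De_m=m\pi e_m$, and introduce the periodic functions
\[
p:=-\frac{2M_{12}}{\kappa},\qquad q:=\frac{2M_{21}}{\kappa},\qquad
\rho:=\frac{M_{11}-M_{22}}{\kappa}-1 .
\]
The off-diagonal entries of $M'=AM-MA$ and the identity $\det M=1$ become
\begin{equation}\label{system}
(\lambda+D)p=u+u\rho,\qquad(\lambda-D)q=\bar u+\bar u\rho,\qquad 2\rho=pq-\rho^2 .
\end{equation}
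By variation of constants, the differential of $\Delta$ with respect to the potential is $\int_0^1\operatorname{tr}(M\,dQ)\,dx$. Hence $\partial_{\bar u}\Delta=-iM_{12}=i\kappa p/2$. The form $d\Delta/\kappa=d\log(\Delta+\kappa)$ is closed in $(\lambda,u)$, so $\partial_{\bar u}(\partial_\lambda\Delta/\kappa)=\partial_\lambda(ip/2)$. Differentiating \eqref{action} and integrating by parts, we obtain
\begin{equation}\label{grad}
\partial_{\bar u}I_n=\frac1{2\pi i}\oint_{\Gamma_n}p\,d\lambda .
\end{equation}

For the rest of this section let $s\ge1$ and $\|u\|_s\le R$. All constants, including those implied by $O(\cdot)$, depend only on $s$ and $R$. Set
\[
E_n(u):=\partial_{\bar u}I_n(u)-\hat u(n)e_n,\qquad
a_n(u):=\Big(\frac1{\jb{n}^2}+\sum_{m\in\Z}\frac{\jb{m}^{2s}|\hat u(m)|^2}{\jb{m-n}^2}\Big)^{1/2}.
\]
As $\sum_n\jb{n}^{-2}<5$, we have $\sum_na_n(u)^2\le5(1+\|u\|_s^2)$.

\begin{theorem}\label{field}
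For every bounded real sequence $(\alpha_n)$, the series $\sum_n\alpha_nE_n(u)$ converges in $H^{s+1}$, and
\[
\Big\|\sum_{n\in\Z}\alpha_nE_n(u)\Big\|_{s+1}^2\le C\sum_{n\in\Z}\alpha_n^2\,a_n(u)^2 .
\]
\end{theorem}

\begin{proof}
It suffices to prove the inequality for finite sums. From $\jb{m}\le\jb{n}+\jb{m-n}$ we get, for every $m$,
\[
\sum_n\frac{\jb{m}^2}{\jb{n}^2\jb{m-n}^2}\le\sum_n\Big(\frac1{\jb{n}}+\frac1{\jb{m-n}}\Big)^2\le20 .
\]
The Cauchy--Schwarz inequality therefore gives
\[
\jb{m}^2\Big|\sum_n\alpha_n\hat E_n(m)\Big|^2\le20\sum_n\alpha_n^2\jb{n}^2\jb{m-n}^2|\hat E_n(m)|^2 .
\]
Multiply by $\jb{m}^{2s}$, sum over $m$, and apply Lemma \ref{single} below.
\end{proof}

To prove that lemma we need only the crudest asymptotics of $M$. They are standard, and we include the argument for completeness.

\begin{lemma}\label{crude}
There is $n_0=n_0(s,R)$ such that for $|n|>n_0$ the circle $|\lambda+n\pi|=1$ can be taken as $\Gamma_n$, and on this circle
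\[
\|p\|_{L^\infty}+\|q\|_{L^\infty}+\|\rho\|_{L^\infty}\le C/|n| .
\]
\end{lemma}

\begin{proof}
Let $|\lambda+n\pi|=1$ with $|n|$ large. The periodic matrix $K:=\sigma Q/(2i\lambda)$ is $O(1/|n|)$ in $H^1$, hence in $L^\infty$. Since $\sigma Q=-Q\sigma$, the substitution $f=(1+K)g$ turns $f'=Af$ into
\[
g'=-i\lambda\sigma g+(1+K)^{-1}(QK-K')g .
\]
The last coefficient is $O(1/|n|)$ in $L^1(\mathbb T)$, and $|\operatorname{Im}\lambda|\le1$. By Gronwall's inequality, uniformly in $x$,
\[
M(x)=e^{-i\lambda\sigma}+O(1/|n|),\qquad\text{and so}\qquad\kappa^2=\Delta^2-4=-4\sin^2\lambda+O(1/|n|).
\]
These estimates hold for all the potentials $\theta u$, $0\le\theta\le1$, and $|\sin\lambda|$ has a positive lower bound on the circle, independent of $n$. Thus, as $\theta$ runs from $0$ to $1$, no endpoint of any $G_m(\theta u)$ meets the circle. By (B1), the circle encloses $G_n(u)$ and no other interval. Continuity in $\theta$ also fixes the sign of the root: $\kappa=-2i\sin\lambda+O(1/|n|)$. Now insert this and the estimate for $M$ into the definitions of $p,q,\rho$.
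\end{proof}

We shall use the standard product estimate
\begin{equation}\label{product}
\|fg\|_s\le C_s\big(\|f\|_{L^\infty}\|g\|_s+\|f\|_s\|g\|_{L^\infty}\big),\qquad s\ge0 ;
\end{equation}
see e.g.\ \cite[Lemma A.8]{Ta}, from which the periodic case follows by localization.

\begin{lemma}\label{single}
For every $n\in\Z$,
\begin{equation}\label{En}
\Big(\sum_{m\in\Z}\jb{m}^{2s}\jb{m-n}^2|\hat E_n(m)|^2\Big)^{1/2}\le C\,\frac{a_n(u)}{\jb{n}} .
\end{equation}
\end{lemma}

\begin{proof}
First observe that $M$ is bounded in $H^{s+1}$ when $\lambda$ stays in a bounded set and $\|u\|_s\le R$. Indeed, $M$ is bounded in $L^\infty$ by Gronwall's inequality, hence in $H^1$ by \eqref{M}. By \eqref{M} and \eqref{product}, a bound in $H^r$ with $1\le r\le s$ implies one in $H^{r+1}$. In particular, all the norms below are finite.

Let $|n|>n_0$ and $|\lambda+n\pi|=1$. The operators $\lambda+D$ and $\lambda-D$ multiply $e_m$ and $\bar e_m$, respectively, by $\lambda+m\pi$, and
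\begin{equation}\label{symbol}
|\lambda+m\pi|\ge\jb{m-n}\qquad\text{for all }m\in\Z .
\end{equation}
So the first two identities in \eqref{system} give
\[
\|p\|_s+\|q\|_s\le2a_n+C\|\rho\|_s .
\]
The third identity, together with \eqref{product} and Lemma \ref{crude}, then gives
\[
\|\rho\|_s\le\frac C{|n|}\big(\|p\|_s+\|q\|_s+\|\rho\|_s\big)\le\frac{C'}{|n|}\big(a_n+\|\rho\|_s\big).
\]
We enlarge $n_0$ so that $n_0\ge2C'$ and conclude that $\|\rho\|_s\le2C'a_n/|n|$. Next insert $p=(\lambda+D)^{-1}(u+u\rho)$ into \eqref{grad}. By the residue theorem the term $(\lambda+D)^{-1}u$ contributes exactly $\hat u(n)e_n$, whence
\[
E_n=\frac1{2\pi i}\oint_{\Gamma_n}(\lambda+D)^{-1}(u\rho)\,d\lambda .
\]
By \eqref{symbol}, the left side of \eqref{En} is at most $\sup_{\lambda\in\Gamma_n}\|u\rho\|_s\le Ca_n/|n|$.

For the finitely many $|n|\le n_0$ we have $a_n\ge1/n_0$, so it suffices to show that $\|\partial_{\bar u}I_n\|_{s+1}\le C$. By (B1), every potential has a neighborhood in $H^0$ on which one contour $\Gamma_n$ can be used, with $|\kappa|$ bounded below on it. The ball $\|u\|_s\le R$ is compact in $H^0$, so finitely many such neighborhoods cover it. The bound now follows from \eqref{grad} and the observation at the start of the proof.
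\end{proof}

\section{Proof of the main result}

For an arbitrary real sequence $\alpha=(\alpha_n)_{n\in\Z}$, define the non-linear and the linear rotation
\[
T_\alpha u:=\Phi^{-1}\big((e^{-i\alpha_n}z_n(u))_{n\in\Z}\big),\qquad
U_\alpha u:=\sum_{n\in\Z}e^{-i\alpha_n}\hat u(n)e_n .
\]
Both are actions of the group $(\R/2\pi\Z)^{\Z}$, which we equip with the metrizable topology of coordinatewise convergence. On every $H^r$ the maps $U_\alpha$ are unitary and, by dominated convergence, strongly continuous in $\alpha$. We prove the following more general form of Theorem \ref{main}.

\begin{theorem}\label{torus}
Let $s\ge1$ and $\|u\|_s\le R$. Then
\begin{itemize}
\item[(i)] $\|T_\alpha u-U_\alpha u\|_{s+1}\le C$ for all $\alpha$, where $C$ depends only on $s$ and $R$;
\item[(ii)] the map $(\R/2\pi\Z)^{\Z}\to H^{s+1}$, $\alpha\mapsto T_\alpha u-U_\alpha u$, is continuous.
\end{itemize}
\end{theorem}

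\begin{proof}
We always represent $\alpha$ by a sequence with $|\alpha_n|\le\pi$. Let $\mathcal T$ be the set of all $T_\beta u$, let $w\in\mathcal T$, and put $y(\tau):=T_{\tau\alpha}w\in\mathcal T$ for $0\le\tau\le1$. As $\alpha$ is bounded, $\Phi(y(\tau))$ is a $C^1$ curve in $\mathfrak h^0$ with velocity $(-i\alpha_nz_n(y))_{n\in\Z}$. By (B2), $d\Phi$ maps the Hamiltonian vector field $-i\partial_{\bar u}I_n$ to the sequence $(\{z_m,I_n\})_m=(-iz_n\delta_{nm})_m$. Since $d\Phi^{-1}$ is a bounded real linear operator at each point, $y$ is a $C^1$ curve in $H^0$ with
\[
i\partial_\tau y=\sum_n\alpha_n\,\partial_{\bar u}I_n(y)=\sum_n\alpha_n\hat y(n)e_n+\sum_n\alpha_nE_n(y),
\]
all series converging in $H^0$. Duhamel's formula reads
\[
T_\alpha w-U_\alpha w=-i\int_0^1U_{(1-\tau)\alpha}\sum_n\alpha_nE_n(y(\tau))\,d\tau .
\]
Minkowski's inequality, applied to the Fourier coefficients, yields for every $r\ge1$
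\begin{equation}\label{duhamel}
\|T_\alpha w-U_\alpha w\|_{r+1}\le\sup_{y\in\mathcal T}\Big\|\sum_n\alpha_nE_n(y)\Big\|_{r+1}.
\end{equation}

(i) All bounds in this paragraph depend only on $s$ and $R$. The set $\mathcal T$ is bounded in $H^1$, because by (B3) each $y\in\mathcal T$ lies in $H^1$ and satisfies
\[
\|y'\|_0^2+\|y\|_0^4\le\mathcal H(y)=\mathcal H(u).
\]
Suppose that $\mathcal T$ is bounded in $H^r$ for some $1\le r\le s$. By \eqref{duhamel} and Theorem \ref{field} with $r$ in place of $s$, we have $\|T_\alpha u-U_\alpha u\|_{r+1}\le C$ for all $\alpha$. As $\|U_\alpha u\|_s\le R$, it follows that $\mathcal T$ is bounded in $H^{\min(r+1,s)}$. After finitely many steps we reach $r=s$, which proves (i).

(ii) By (i), every $y\in\mathcal T$ satisfies
\[
|\hat y(m)|\le|\hat u(m)|+C\jb{m}^{-s-1}=:\hat h(m).
\]
This defines a function $h\in H^s$, independent of $y$, with $a_n(y)\le a_n(h)$. By \eqref{duhamel}, Theorem \ref{field} and dominated convergence, for every $w\in\mathcal T$,
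\[
\|T_\alpha w-U_\alpha w\|_{s+1}^2\le C\sum_n\alpha_n^2\,a_n(h)^2\longrightarrow0\qquad\text{as }\alpha\to0 .
\]
Continuity at an arbitrary point $\beta$ now follows from the identity
\[
T_{\alpha+\beta}u-U_{\alpha+\beta}u=(T_\alpha w-U_\alpha w)+U_\alpha(T_\beta u-U_\beta u),\qquad w=T_\beta u,
\]
and the strong continuity of $U_\alpha$ on $H^{s+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\omega:=(\omega_n(u_0))_{n\in\Z}$. By (B3) and \eqref{v}, $u(t)=T_{t\omega}u_0$ and $v(t)=U_{t\omega}u_0$. The curve $t\mapsto t\omega$ is continuous in $(\R/2\pi\Z)^{\Z}$, so both assertions follow from Theorem \ref{torus}.
\end{proof}

\begin{remark}
The group $(\R/2\pi\Z)^{\Z}$ is compact. Theorem \ref{torus}(ii) therefore also shows that $u-v$ is almost periodic with values in $H^{s+1}$. In particular its range is relatively compact in $H^{s+1}$, as stated in \cite[Section 3]{KST3} for integer $s$.
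\end{remark}

\begin{thebibliography}{99}

\bibitem{Bo} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations}, Geom. Funct. Anal. 3 (1993), 107--156.

\bibitem{ET} M.~B.~Erdo\u{g}an, N.~Tzirakis, \emph{Talbot effect for the cubic non-linear Schr\"odinger equation on the torus}, Math. Res. Lett. 20 (2013), 1081--1090.

\bibitem{EZ} M.~B.~Erdo\u{g}an, V.~Zharnitsky, \emph{Quasi-linear dynamics in nonlinear Schr\"odinger equation with periodic boundary conditions}, Comm. Math. Phys. 281 (2008), 655--673.

\bibitem{FT} L.~D.~Faddeev, L.~A.~Takhtajan, \emph{Hamiltonian Methods in the Theory of Solitons}, Springer, 1987.

\bibitem{FM} H.~Flaschka, D.~W.~McLaughlin, \emph{Canonically conjugate variables for the Korteweg--de Vries equation and the Toda lattice with periodic boundary conditions}, Progr. Theoret. Phys. 55 (1976), 438--456.

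\bibitem{GK} B.~Gr\'ebert, T.~Kappeler, \emph{The Defocusing NLS Equation and Its Normal Form}, EMS Series of Lectures in Mathematics, European Mathematical Society, Z\"urich, 2014.

\bibitem{HKV} B.~Harrop-Griffiths, R.~Killip, M.~Vi\c{s}an, \emph{Sharp well-posedness for the cubic NLS and mKdV in $H^s(\R)$}, arXiv:2003.05011.

\bibitem{KST0} T.~Kappeler, B.~Schaad, P.~Topalov, \emph{Qualitative features of periodic solutions of KdV}, arXiv:1110.0455.

\bibitem{KST1} T.~Kappeler, B.~Schaad, P.~Topalov, \emph{Asymptotics of spectral quantities of Zakharov--Shabat operators}, arXiv:1503.04850.

\bibitem{KST2} T.~Kappeler, B.~Schaad, P.~Topalov, \emph{Semi-linearity of the non-linear Fourier transform of the defocusing NLS equation}, arXiv:1505.04455.

\bibitem{KST3} T.~Kappeler, B.~Schaad, P.~Topalov, \emph{Scattering-like phenomena of the periodic defocusing NLS equation}, Math. Res. Lett. 24 (2017), 803--826; arXiv:1505.07394.

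\bibitem{KP} S.~Kuksin, G.~Perelman, \emph{Vey theorem in infinite dimensions and its application to KdV}, Discrete Contin. Dyn. Syst. 27 (2010), 1--24.

\bibitem{Ma} A.~Maspero, \emph{Tame majorant analyticity for the Birkhoff map of the defocusing nonlinear Schr\"odinger equation on the circle}, arXiv:1707.01668.

\bibitem{MV} H.~P.~McKean, K.~L.~Vaninsky, \emph{Action-angle variables for the cubic Schr\"odinger equation}, Comm. Pure Appl. Math. 50 (1997), 489--562.

\bibitem{Mo} J.-C.~Molnar, \emph{New estimates of the nonlinear Fourier transform for the defocusing NLS equation}, arXiv:1403.1369.

\bibitem{Ta} T.~Tao, \emph{Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS Regional Conference Series in Mathematics 106, American Mathematical Society, 2006.

\end{thebibliography}

\end{document}
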